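# Canonical bases and KLR-algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Varagnolo–Vasserot and Rouquier that, in characteristic zero, the indecomposable projective modules over the KLR-algebras of a loop-free quiver form the canonical basis. The proof does not compute any Ext-algebra.

## 0. Introduction and notation

Let ${}_{\mathcal A}\mathbf f$ be the integral form of half of the quantum group attached to a quiver without loops, and let $\mathbf R_\nu$ be the corresponding KLR-algebras. Khovanov and Lauda identified ${}_{\mathcal A}\mathbf f$ with the Grothendieck group of graded projective modules over these algebras. They conjectured that the canonical basis corresponds to the indecomposable modules [KL1]. This was proved in characteristic zero by Varagnolo and Vasserot [VV, thm. 4.5] and by Rouquier [R2, cor. 5.8].

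Both proofs construct a homomorphism from $\mathbf R_\nu$ to the Ext-algebra $\mathbf Z_\nu$ of Lusztig's complexes and show that it is bijective. In [VV], one identifies $\mathbf Z_\nu$ with the convolution algebra of a Steinberg variety, computes its polynomial representation by localization, proves that this representation is faithful, and compares Bruhat filtrations. In [R2, sec. 5.4], one realizes the generators as morphisms of complexes, verifies the defining relations, and proves that the resulting functor is an equivalence. The extensions in [KKP] and [M] also go through this isomorphism.

We use instead a homomorphism $\mathbf Z_\nu\to\mathbf R_\nu$, and we need neither its injectivity nor its surjectivity. There are three steps.

1. The algebra $\mathbf R_\nu$ consists of *all* operators on its polynomial representation which commute with symmetric polynomials and preserve certain principal ideals (Proposition 2.4).
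2. These ideals are kernels of restriction to open sets, so every morphism of complexes preserves them (Lemma 3.2).
3. Hence each element of the canonical basis is the class of a projective module. Almost orthonormality forces this module to be indecomposable (Theorem 3.3).

Beyond Lusztig's construction of the canonical basis, the geometry reduces to the equivariant cohomology of a flag variety and one Gysin sequence. The isomorphism $\mathbf Z_\nu\simeq\mathbf R_\nu$ is of independent interest, so we recover it in Section 4, after the conjecture has been proved.

The ideas have the following sources. Step 1 is a quiver analogue of a theorem of Ginzburg, Kapranov and Vasserot on affine Hecke algebras [GKV, thm. 2.2], which builds on [KK]. We keep their induction on leading terms, and replace their residue and codimension arguments by an interpolation polynomial. Studying complexes through their total cohomology goes back to Soergel [S]. The relation between almost orthonormality and indecomposability is well known, see [W, sec. 1]. What we believe to be new is the use of Steps 1 and 2 to bypass the computation of $\mathbf Z_\nu$.

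We now fix notation. Let $\mathbf k$ be a field of characteristic zero and $\mathcal A=\mathbb Z[q,q^{-1}]$. For a graded vector space $M$ put
$$M[1]_n=M_{n+1},\qquad \operatorname{gdim}M=\sum_n\dim(M_n)\,q^{-n}.$$
On Grothendieck groups $q$ acts by $[1]$. The opposite convention changes $\gamma$ below by the bar involution and gives the same theorem.

Fix a finite quiver without loops, with vertex set $I$ and with $h_{ab}$ arrows from $a$ to $b$. Multiple arrows and oriented cycles are allowed. Put $a\cdot b=2\delta_{ab}-h_{ab}-h_{ba}$. For $\nu=\sum_a\nu_aa\in\mathbb NI$ put $m=\sum_a\nu_a$, and let $I^\nu$ be the set of sequences $\mathbf i=(i_1,\dots,i_m)$ with sum $\nu$.

The symmetric group $\mathfrak S_m$ acts on $I^\nu$ by $w(\mathbf i)_{w(k)}=i_k$. It acts on $\mathbf P=\mathbf k[x_1,\dots,x_m]$ and on its fraction field $\mathbf K$ by $w(x_k)=x_{w(k)}$. Write $s_l=(l,l+1)$ and
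$$\mathfrak S(\mathbf i,\mathbf j)=\{w;\ w(\mathbf i)=\mathbf j\},\qquad \operatorname{Inv}(w)=\{(k,l);\ k<l,\ w(k)>w(l)\},$$
$$n(w,\mathbf i)=-\sum_{(k,l)\in\operatorname{Inv}(w)}i_k\cdot i_l,\qquad d_{\mathbf i}=\sum_a\binom{\nu_a}2+\sum_{k<l}h_{i_l,i_k}.$$

## 1. Reminder on KLR-algebras and canonical bases

This section introduces the objects in the theorem and states the results about them that we quote. All of these results predate its first proofs.

**1.1. The algebra $\mathbf R_\nu$.** Let $\mathbf F=\bigoplus_{\mathbf i\in I^\nu}\mathbf F_{\mathbf i}$, where $\mathbf F_{\mathbf i}$ is a copy of $\mathbf P$. We place $1\in\mathbf F_{\mathbf i}$ in degree $-d_{\mathbf i}$ and give each $x_k$ degree $2$. Let $1_{\mathbf i}$ be the projection onto $\mathbf F_{\mathbf i}$. For $1\le l<m$, let $\sigma_l$ be the operator which maps $\mathbf F_{\mathbf i}$ to $\mathbf F_{s_l(\mathbf i)}$ by
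$$\sigma_l(f)=\begin{cases}(x_{l+1}-x_l)^{-1}\,(s_l(f)-f)&\text{if }i_l=i_{l+1},\\[2pt] (x_{l+1}-x_l)^{h_{i_l,i_{l+1}}}\,s_l(f)&\text{if }i_l\ne i_{l+1}.\end{cases}\tag{1.1}$$

The KLR-algebra $\mathbf R_\nu$ is the subalgebra of $\operatorname{End}(\mathbf F)$ generated by the $1_{\mathbf i}$, the $x_k$ and the $\sigma_l$. It is graded, and $\sigma_l1_{\mathbf i}$ has degree $-i_l\cdot i_{l+1}$. This is the description used in [VV, sec. 3.1]. For its agreement with the presentation by generators and relations see [KL1, sec. 2.3] and [R1, prop. 3.12].

Let $K(\mathbf R_\nu)$ be the Grothendieck group of finitely generated graded projective left modules, and put $K(\mathbf R)=\bigoplus_\nu K(\mathbf R_\nu)$. This is a free $\mathcal A$-module, and the classes of the indecomposable modules form a $\mathbb Z$-basis.

**1.2. The quantum group.** Let $\mathbf f=\bigoplus_\nu\mathbf f_\nu$ be the $\mathbb Q(q)$-algebra with generators $\theta_a$, $a\in I$, subject to the quantum Serre relations. The divided powers of the $\theta_a$ generate its $\mathcal A$-form ${}_{\mathcal A}\mathbf f$. The monomials $\theta_{\mathbf i}=\theta_{i_1}\cdots\theta_{i_m}$, $\mathbf i\in I^\nu$, span $\mathbf f_\nu$. The bar involution fixes them and sends $q$ to $q^{-1}$.

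Iterating the defining property of Lusztig's symmetric bilinear form [L, prop. 1.2.3] gives
$$(\theta_{\mathbf i},\theta_{\mathbf j})=(1-q^{-2})^{-m}\sum_{w\in\mathfrak S(\mathbf i,\mathbf j)}q^{-n(w,\mathbf i)}.\tag{1.2}$$

Khovanov and Lauda proved that there is an $\mathcal A$-linear isomorphism
$$\gamma:{}_{\mathcal A}\mathbf f\to K(\mathbf R),\qquad\gamma(\theta_{\mathbf i})=[\mathbf R_\nu1_{\mathbf i}].$$
See [KL1, sec. 3], [KL2], and [B, sec. 3] for arbitrary loop-free quivers. The displayed formula determines $\gamma$, because $K(\mathbf R)$ is torsion free.

**1.3. Lusztig's complexes.** Fix an $I$-graded complex vector space $V$ of dimension $\nu$, and put
$$G=\prod_aGL(V_a),\qquad E=\bigoplus_{a,b}E^{ab},\qquad E^{ab}=\operatorname{Hom}(V_a,V_b)^{\oplus h_{ab}}.$$
Let $\mathrm{Fl}_{\mathbf i}$ be the variety of $I$-graded flags $0=V^0\subset\dots\subset V^m=V$ in which $V^k/V^{k-1}$ has dimension vector $i_k$. Intersecting a flag with each $V_a$ identifies $\mathrm{Fl}_{\mathbf i}$ with the flag variety of $G$. Let $\mathcal O(k)$ be the line bundle with fibre $V^k/V^{k-1}$.

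Let $X_{\mathbf i}\subset E\times\mathrm{Fl}_{\mathbf i}$ consist of the pairs in which the flag is stable under the representation. It is a vector bundle over $\mathrm{Fl}_{\mathbf i}$, and it is the direct sum of subbundles $X^{ab}_{\mathbf i}\subset E^{ab}\times\mathrm{Fl}_{\mathbf i}$. The bundle $X_{\mathbf i}^{ab}$ has a $G$-stable filtration whose quotients are the line bundles
$$\operatorname{Hom}(\mathcal O(l),\mathcal O(k)),\qquad k<l,\quad i_l=a,\quad i_k=b,\tag{1.3}$$
each taken $h_{ab}$ times. In particular $\dim X_{\mathbf i}=d_{\mathbf i}$.

The projection $\pi_{\mathbf i}:X_{\mathbf i}\to E$ is proper. In the $G$-equivariant derived category of $E$, see [BL], put
$$\mathcal L_{\mathbf i}=(\pi_{\mathbf i})_*\mathbf k[d_{\mathbf i}],\qquad\mathcal L=\bigoplus_{\mathbf i\in I^\nu}\mathcal L_{\mathbf i}.$$

**1.4. The canonical basis.** Here we take $\mathbf k=\mathbb C$. Each $\mathcal L_{\mathbf i}$ is a sum of shifted simple perverse sheaves. Let $\mathcal Q_\nu$ be the category of finite sums of shifts of the simple perverse sheaves which occur. We quote the following from [L, sec. 13.1, thm. 13.2.11, thm. 14.2.3], with the conventions of [VV, sec. 4.6].

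There is an $\mathcal A$-linear identification of the split Grothendieck group of $\mathcal Q_\nu$ with ${}_{\mathcal A}\mathbf f_\nu$ such that $[\mathcal L_{\mathbf i}]=\theta_{\mathbf i}$. The canonical basis $\mathcal B$ consists of the classes of the simple perverse sheaves in the categories $\mathcal Q_\nu$. Each $\mathbf b\in\mathcal B$ satisfies
$$\overline{\mathbf b}=\mathbf b,\qquad(\mathbf b,\mathbf b)\in1+q^{-1}\mathbb Z[[q^{-1}]].\tag{1.4}$$

## 2. Characterization of the algebra $\mathbf R_\nu$

In this section we determine which operators on $\mathbf F$ belong to $\mathbf R_\nu$. The argument uses only formula (1.1).

**2.1. The ideals $\mathbf J^{ab}$.** Let $\mathbf S$ be the tensor product over $a\in I$ of the rings of symmetric polynomials in $\nu_a$ variables. It acts on $\mathbf F_{\mathbf i}$ by multiplication, the factor indexed by $a$ being evaluated on the $x_k$ with $i_k=a$. For $a\ne b$ put
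$$e^{ab}_{\mathbf i}=\prod_{k<l,\ i_l=a,\ i_k=b}(x_k-x_l)^{h_{ab}},\qquad\mathbf J^{ab}=\bigoplus_{\mathbf i}e_{\mathbf i}^{ab}\,\mathbf F_{\mathbf i}.$$

**2.2. Leading terms.** The image of $\mathbf S$ in $\mathbf F_{\mathbf i}=\mathbf P$ is the ring of invariants of the group $\mathfrak S(\mathbf i,\mathbf i)$. Thus $\mathbf K=\mathbf F_{\mathbf i}\otimes_{\mathbf S}\operatorname{Frac}(\mathbf S)$ is a Galois extension of $\operatorname{Frac}(\mathbf S)$ with this group. Each $v\in\mathfrak S(\mathbf i,\mathbf j)$ is an $\mathbf S$-linear isomorphism $\mathbf F_{\mathbf i}\to\mathbf F_{\mathbf j}$. By linear independence of field automorphisms and a dimension count, every $\mathbf S$-linear map $\varphi:\mathbf F_{\mathbf i}\to\mathbf F_{\mathbf j}$ has a unique expression
$$\varphi=\sum_{v\in\mathfrak S(\mathbf i,\mathbf j)}c_v\,v,\qquad c_v\in\mathbf K.$$
Order permutations lexicographically by $(v(1),\dots,v(m))$. If $w$ is the largest one with $c_w\neq0$, call $c_ww$ the *leading term* of $\varphi$.

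For each $w$ choose a reduced expression, and let $\sigma_w$ be the corresponding product of the $\sigma_l$. With $\mathbf i$ fixed, put
$$N_w=\prod_{(k,l)\in\operatorname{Inv}(w)}(x_{w(k)}-x_{w(l)})^{h_{i_k,i_l}},\qquad D_w=\prod_{(k,l)\in\operatorname{Inv}(w),\ i_k=i_l}(x_{w(k)}-x_{w(l)}).$$

**2.3. Lemma.** *(a) The operator $\sigma_w1_{\mathbf i}$ has degree $n(w,\mathbf i)$ and leading term $(N_w/D_w)\,w$.*

*(b) If an $\mathbf S$-linear map $\varphi:\mathbf F_{\mathbf i}\to\mathbf F_{\mathbf j}$ has leading term $c_ww$, then $c_wD_w\in\mathbf P$.*

*Proof.* (a) Expand the product using (1.1). Proper subwords of the reduced expression give permutations smaller than $w$ in the Bruhat order, hence in the lexicographic order.

For the degree and the coefficient of $w$, use induction on the length. Write $w=s_rw'$ with $w'$ shorter. Then $\operatorname{Inv}(w)=\operatorname{Inv}(w')\sqcup\{(k,l)\}$, where $w'(k)=r$ and $w'(l)=r+1$. The factor $\sigma_r$ has degree $-i_k\cdot i_l$. It applies $s_r$ to the coefficient of $w'$ and multiplies the result by $(x_{w(k)}-x_{w(l)})^t$, where $t=-1$ if $i_k=i_l$ and $t=h_{i_k,i_l}$ otherwise. This gives both formulas.

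(b) For every polynomial $g\in\mathbf P[y_1,\dots,y_m]$ we have
$$\sum_vc_v\,g(x_{v(1)},\dots,x_{v(m)})\in\mathbf P,\tag{2.1}$$
because for $g=p\,y^\alpha$ with $p\in\mathbf P$ the sum equals $p\,\varphi(x^\alpha)$. Take
$$g=\prod_{(k,l)\in\operatorname{Inv}(w),\ i_k=i_l}(y_k-x_{w(l)}).$$
The term $v=w$ of (2.1) is $c_wD_w$, so it suffices to show that the terms with $v<w$ vanish.

Let $k$ be the first index at which $v$ and $w$ differ, so that $v(k)<w(k)$. Define $l$ by $w(l)=v(k)$. Then $l>k$, so $(k,l)\in\operatorname{Inv}(w)$. Moreover $i_l=j_{w(l)}=j_{v(k)}=i_k$. Thus $y_k-x_{w(l)}$ is a factor of $g$, and it vanishes at $y_k=x_{v(k)}$. ∎

**2.4. Proposition.** *We have*
$$\mathbf R_\nu=\{\varphi\in\operatorname{End}_{\mathbf S}(\mathbf F);\ \varphi(\mathbf J^{ab})\subset\mathbf J^{ab}\text{ for all }a\neq b\}.$$
*Moreover, the elements $\sigma_w1_{\mathbf i}$, $w\in\mathfrak S(\mathbf i,\mathbf j)$, form a basis of the left $\mathbf P$-module $1_{\mathbf j}\mathbf R_\nu1_{\mathbf i}$.*

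*Proof.* The generators of $\mathbf R_\nu$ are $\mathbf S$-linear, and $1_{\mathbf i}$ and $x_k$ preserve $\mathbf J^{ab}$. Consider $\sigma_l1_{\mathbf i}$. If $i_l=i_{l+1}$, then $e_{\mathbf i}^{ab}$ is $s_l$-invariant, so it commutes with $\sigma_l1_{\mathbf i}$. Otherwise $e^{ab}_{s_l(\mathbf i)}$ divides $s_l(e_{\mathbf i}^{ab})$, except for one factor $(x_l-x_{l+1})^{h_{ab}}$ when $(i_l,i_{l+1})=(a,b)$. That factor is supplied by (1.1). This proves the inclusion $\subset$.

Conversely, let $\varphi\ne0$ lie in the right hand side. We may assume that $\varphi=1_{\mathbf j}\varphi1_{\mathbf i}$. Let $c_ww$ be its leading term. By Lemma 2.3(b), $c_wD_w$ is a polynomial. We claim that $N_w$ divides it.

Let $(k,l)\in\operatorname{Inv}(w)$ be such that $a=i_k$ and $b=i_l$ are distinct, and put $\alpha=x_{w(k)}-x_{w(l)}$. Since $\varphi$ preserves $\mathbf J^{ab}$, the formula $f\mapsto\varphi(e_{\mathbf i}^{ab}f)/e_{\mathbf j}^{ab}$ defines an $\mathbf S$-linear map $\mathbf F_{\mathbf i}\to\mathbf F_{\mathbf j}$. Lemma 2.3(b), applied to this map, gives
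$$c_wD_w\;w(e_{\mathbf i}^{ab})\,/\,e^{ab}_{\mathbf j}\in\mathbf P.$$
Now $\alpha^{h_{ab}}$ divides $e_{\mathbf j}^{ab}$, because $w(l)<w(k)$, $j_{w(k)}=a$ and $j_{w(l)}=b$. On the other hand $x_k-x_l$ does not divide $e_{\mathbf i}^{ab}$, because $k<l$ and $i_k\ne b$. So $\alpha$ does not divide $w(e_{\mathbf i}^{ab})$, and therefore $\alpha^{h_{ab}}$ divides $c_wD_w$. Distinct inversions give coprime linear forms $\alpha$, and the claim follows.

Thus $c_w=pN_w/D_w$ with $p\in\mathbf P$. By Lemma 2.3(a), the operator $\varphi-p\,\sigma_w1_{\mathbf i}$ involves only permutations smaller than $w$. It still lies in the right hand side. By induction, $\varphi$ is a $\mathbf P$-linear combination of the $\sigma_v1_{\mathbf i}$, $v\in\mathfrak S(\mathbf i,\mathbf j)$. These are linearly independent, again by Lemma 2.3(a). ∎

Comparing this basis with (1.2), we recover the formula of Khovanov and Lauda
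$$\operatorname{gdim}(1_{\mathbf j}\mathbf R_\nu1_{\mathbf i})=(\theta_{\mathbf i},\theta_{\mathbf j}).\tag{2.2}$$

**2.5. Example.** Let $\nu=a+b$ with $a\neq b$. Then $\mathbf F=\mathbf F_{(a,b)}\oplus\mathbf F_{(b,a)}=\mathbf S^2$. If $t$ is the difference of the two variables of $\mathbf S$, we have
$$\mathbf J^{ab}=\mathbf S\oplus t^{h_{ab}}\mathbf S,\qquad \mathbf J^{ba}=t^{h_{ba}}\mathbf S\oplus\mathbf S,\qquad\mathbf R_\nu=\begin{pmatrix}\mathbf S&t^{h_{ba}}\mathbf S\\ t^{h_{ab}}\mathbf S&\mathbf S\end{pmatrix}.$$

## 3. Canonical bases and projective modules

In this section we interpret the ideals $\mathbf J^{ab}$ geometrically and deduce the conjecture.

**3.1. The action on cohomology.** Since $X_{\mathbf i}$ is a vector bundle over the flag variety of $G$, we have $H_G^*(X_{\mathbf i})=\mathbf P$, with $x_k=c_1(\mathcal O(k))$. Hence, as graded vector spaces,
$$H^*_G(E,\mathcal L)=\mathbf F.$$
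Over $X_{\mathbf i}$ the bundle $V_a$ is filtered by the $\mathcal O(k)$ with $i_k=a$. So the action of $H^*_G(\mathrm{pt})$ on $\mathbf F$ is the action of $\mathbf S$ defined in 2.1.

Let $\mathbf Z_\nu=\operatorname{Ext}^*_G(\mathcal L,\mathcal L)$, with composition as product. Its action on cohomology is a homomorphism of graded algebras
$$\rho:\mathbf Z_\nu\to\operatorname{End}_{\mathbf S}(\mathbf F),$$
which takes the projection onto $\mathcal L_{\mathbf i}$ to $1_{\mathbf i}$.

**3.2. Lemma.** *The image of $\rho$ is contained in $\mathbf R_\nu$.*

*Proof.* Fix $a\ne b$, and let $U\subset E$ be the $G$-stable open set where the component in $E^{ab}$ is nonzero. Then $\pi_{\mathbf i}^{-1}(U)$ is the complement in $X_{\mathbf i}$ of a subbundle with quotient $X_{\mathbf i}^{ab}$. By (1.3), the equivariant Euler class of this quotient is $e_{\mathbf i}^{ab}$. The Gysin sequence shows that this class generates the kernel of $H_G^*(X_{\mathbf i})\to H_G^*(\pi_{\mathbf i}^{-1}(U))$. Hence
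$$\mathbf J^{ab}=\ker\bigl(H^*_G(E,\mathcal L)\to H^*_G(U,\mathcal L)\bigr).$$
Morphisms of complexes commute with restriction to $U$, so they preserve this kernel. Now apply Proposition 2.4. ∎

**3.3. Theorem.** *For every finite quiver without loops and every field $\mathbf k$ of characteristic zero, $\gamma$ maps $\{q^d\mathbf b;\ \mathbf b\in\mathcal B,\ d\in\mathbb Z\}$ bijectively onto the set of classes of indecomposable graded projective modules.*

*Proof.* In the first two steps we take $\mathbf k=\mathbb C$.

*Step 1: $\gamma(\mathbf b)$ is the class of a projective module.* Using Lemma 3.2, define an additive contravariant functor from $\mathcal Q_\nu$ to graded left $\mathbf R_\nu$-modules by
$$\mathbf Y(\mathcal K)=\mathbf R_\nu\otimes_{\mathbf Z_\nu}\operatorname{Ext}^*_G(\mathcal K,\mathcal L).$$
We have $\mathbf Y(\mathcal L_{\mathbf i})=\mathbf R_\nu1_{\mathbf i}$ and $\mathbf Y(\mathcal K[1])=\mathbf Y(\mathcal K)[-1]$. Every $\mathcal K$ is a summand of a finite sum of shifts of the $\mathcal L_{\mathbf i}$, so $\mathbf Y(\mathcal K)$ is finitely generated and projective.

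Thus $\mathbf Y$ induces a map ${}_{\mathcal A}\mathbf f_\nu\to K(\mathbf R_\nu)$ which is antilinear with respect to $q\mapsto q^{-1}$. It agrees with $u\mapsto\gamma(\bar u)$ on the $\theta_{\mathbf i}$. These span $\mathbf f_\nu$, and $K(\mathbf R_\nu)$ is torsion free, so the two maps are equal. If $\mathbf b=[\mathcal K]$ with $\mathcal K$ simple perverse, then (1.4) gives
$$[\mathbf Y(\mathcal K)]=\gamma(\overline{\mathbf b})=\gamma(\mathbf b).$$

*Step 2: this module is indecomposable.* Let $\langle M,M'\rangle$ be the graded dimension of the space of all $\mathbf R_\nu$-linear maps $M\to M'$. This pairing on $K(\mathbf R_\nu)$ is antilinear in $M$ and linear in $M'$. By (2.2), the identity
$$\langle\gamma(u),\gamma(u')\rangle=(\bar u,u')$$
holds for monomials, hence for all $u,u'\in{}_{\mathcal A}\mathbf f_\nu$. Therefore $\langle\mathbf Y(\mathcal K),\mathbf Y(\mathcal K)\rangle=(\mathbf b,\mathbf b)$, which has constant term $1$ by (1.4). So the degree zero endomorphisms of $\mathbf Y(\mathcal K)$ form a one-dimensional space, and $\mathbf Y(\mathcal K)$ is indecomposable.

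The $\mathbb Z$-basis $\{\gamma(q^d\mathbf b)\}$ of $K(\mathbf R)$ is thus contained in the $\mathbb Z$-basis of indecomposable modules. The two bases coincide.

*Step 3: change of field.* Extension of scalars from $\mathbb Q$ to any $\mathbf k$ commutes with $\gamma$, so it is bijective on $K(\mathbf R)$. Let $M,M'$ be non-isomorphic indecomposable graded projective modules over $\mathbb Q$. Composites of degree zero maps $M\to M'\to M$ lie in the radical of the finite dimensional local algebra $\operatorname{End}(M)_0$. This ideal stays nilpotent over $\mathbf k$, so $\mathbf k\otimes M$ and $\mathbf k\otimes M'$ have no common nonzero summand.

The classes $[\mathbf k\otimes M]$ therefore form a $\mathbb Z$-basis, and their expansions in indecomposables have nonnegative coefficients and disjoint supports. Hence they are exactly the indecomposable classes over $\mathbf k$. So the theorem over $\mathbb C$ implies the theorem over $\mathbb Q$, and then over every $\mathbf k$. ∎

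**3.4. Remark.** The decomposition theorem enters only through 1.4, that is, through the construction of $\mathcal B$. The properties (1.4) belong to the same construction and do not involve KLR-algebras. The only link between sheaves and KLR-algebras used above is Lemma 3.2.

## 4. Complement: the Ext-algebra

This section is not needed for Theorem 3.3. It recovers [VV, thm. 3.6] and the corresponding isomorphism in [R2, thm. 5.7], without convolution, localization, or a verification of relations. Verdier duality translates the conventions of [VV] into ours.

**4.1. Proposition.** *The map $\rho:\mathbf Z_\nu\to\mathbf R_\nu$ is an isomorphism of graded $\mathbf S$-algebras.*

*Proof.* *Step 1: $\rho$ is surjective.* We use the usual geometric generators, as in [VV] and [R2]. The operator $x_k1_{\mathbf i}$ comes from the Chern class of $\mathcal O(k)$. It remains to obtain $\sigma_l1_{\mathbf i}$.

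Suppose that $i_l=i_{l+1}$. Since the quiver has no loops, forgetting $V^l$ defines a $\mathbb P^1$-bundle $p:X_{\mathbf i}\to X'$ over $E$. The classes $1$ and $x_l$ give an isomorphism $\mathbf k\oplus\mathbf k[-2]\simeq p_*\mathbf k$. Take the morphism $p_*\mathbf k\to p_*\mathbf k[-2]$ which kills the first summand and maps the second identically to the first, and push it forward to $E$. Polynomials $f_0,f_1$ invariant under $s_l$ come from $X'$, so this morphism sends $f_0+x_lf_1$ to $f_1$. It therefore acts as $\sigma_l1_{\mathbf i}$.

Suppose that $i_l\ne i_{l+1}$, and put $\mathbf j=s_l(\mathbf i)$. The identification $\mathrm{Fl}_{\mathbf i}=\mathrm{Fl}_{\mathbf j}$ from 1.3 acts on cohomology by $s_l$. Under it, $Y=X_{\mathbf i}\cap X_{\mathbf j}$ is a subbundle of $X_{\mathbf j}$ whose quotient has Euler class $(x_l-x_{l+1})^h$, where $h=h_{i_l,i_{l+1}}$. Restriction followed by the Gysin morphism,
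$$\mathbf k_{X_{\mathbf i}}\to\mathbf k_Y\to\mathbf k_{X_{\mathbf j}}[2h],$$
pushes forward to an element of $\mathbf Z_\nu$ acting as $(-1)^h\sigma_l1_{\mathbf i}$.

*Step 2: an upper bound for dimensions.* Put $Z=X_{\mathbf i}\times_EX_{\mathbf j}$, and write $H^G_*$ for equivariant Borel–Moore homology. Adjunction and base change give an isomorphism of vector spaces, as in [CG, sec. 8.6],
$$\operatorname{Ext}^n_G(\mathcal L_{\mathbf i},\mathcal L_{\mathbf j})\simeq H^G_{d_{\mathbf i}+d_{\mathbf j}-n}(Z).$$

The $G$-orbits in $\mathrm{Fl}_{\mathbf i}\times\mathrm{Fl}_{\mathbf j}$ are indexed by $w\in\mathfrak S(\mathbf i,\mathbf j)$. A pair of flags lies in the orbit of $w$ if there is a homogeneous basis of $V$ whose $k$-th vector enters the first flag at step $k$ and the second at step $w(k)$. The stabilizer of such a pair is an extension of a torus of rank $m$ by a unipotent group.

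Let $\deg$ denote the ordinary degree of a polynomial. The orbit of $w$ has dimension $\dim\mathrm{Fl}_{\mathbf j}+\deg D_w$. The part $Z_w$ of $Z$ above it is a subbundle of corank $\deg N_w$ in the pull-back of $X_{\mathbf j}$. Hence $Z_w$ is smooth, $H^*_G(Z_w)\simeq\mathbf P$, and
$$d_{\mathbf i}+d_{\mathbf j}-2\dim Z_w=d_{\mathbf i}-d_{\mathbf j}+2\deg N_w-2\deg D_w=n(w,\mathbf i).$$
The last equality holds because both sides are the degree of $\sigma_w1_{\mathbf i}$, by Lemma 2.3(a).

The long exact sequences of this stratification, Poincaré duality on each $Z_w$, and Proposition 2.4 now give
$$\dim\operatorname{Ext}^n_G(\mathcal L_{\mathbf i},\mathcal L_{\mathbf j})\le\sum_{w\in\mathfrak S(\mathbf i,\mathbf j)}\dim H_G^{\,n-n(w,\mathbf i)}(Z_w)=\dim(1_{\mathbf j}\mathbf R_\nu1_{\mathbf i})_n<\infty.$$
So the surjection $\rho$ is bijective. ∎
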